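\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Narrow progressions in the primes]{A short proof of Shao's bound for narrow arithmetic progressions in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao recently showed that a set of primes up to $X$ with positive relative density has a $k$-term arithmetic progression whose common difference is at most $(\log X)^{k\cdot 2^{k-3}+\eps}$. We give a shorter proof, complete apart from Szemer\'edi's theorem and textbook facts. It rests on a relative Szemer\'edi theorem for random weights, which assumes only a pointwise bound and the absence of correlation among boundedly many distinct points.
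\end{abstract}

\maketitle

\section{Introduction}

Write $[X]=\{1,\dots,\lfloor X\rfloor\}$, and abbreviate ``$k$-term arithmetic progression'' to $k$-AP. Dense sets of integers contain non-trivial $k$-APs by Szemer\'edi's theorem \cite{Sz}, and so do relatively dense sets of primes by the theorem of Green and Tao \cite{GT08}. The link between the two is a relative Szemer\'edi theorem, whose hypotheses and proof were simplified by Conlon, Fox, and Zhao \cite{CFZ} and by Zhao \cite{Zhao}. For a subset of $[M]$ whose elements are chosen independently, Conlon and Gowers \cite{CG} and Schacht \cite{Sch} showed that the relative theorem holds down to density of order $M^{-1/(k-1)}$.

How small can the common difference be made in a dense set of primes? Tao and Ziegler \cite{TZ15} proved that a power of $\log X$ is enough, and that the exponent must be at least $k-1$. Shao reached the exponent $(k-1)2^{k-2}$ in \cite{Shao17} and lowered it in \cite{Shao26}. Our purpose is to give a simpler proof of the latter result. Throughout the paper,
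$$
B=k\cdot 2^{k-3}.
$$

\begin{theorem}[Narrow $k$-APs in primes; Shao \cite{Shao26}]\label{thm:main}
Let $k\geq3$ and $\delta,\eps>0$, and let $X\geq X_0(k,\delta,\eps)$. Any set $A\subset[X]$ of at least $\delta X/\log X$ primes contains a $k$-AP whose common difference $d$ satisfies $1\leq d\leq(\log X)^{B+\eps}$.
\end{theorem}

We look at the primes through a randomly placed window of polylogarithmic length $M$. The sieve majorant then becomes a random function on $G=\Z/M\Z$. Let $M\to\infty$ through primes, and write $\EE$ for expectation. We call a random function $\nu:G\to[0,\infty)$ \emph{$r$-uncorrelated} if
\begin{equation}\label{eq:uncorr}
\EE\prod_{z\in S}\nu(z)=1+o(1)\qquad\text{uniformly over sets $S\subset G$ with $|S|\leq r$.}
\end{equation}

\begin{theorem}[Relative Szemer\'edi theorem for uncorrelated weights]\label{thm:relative}
Fix integers $k\geq3$, $m\geq2$ and a real $\delta>0$. Let $Q\geq2$ satisfy $Q^{Bm/(m-1)}=o(M)$, and let $\nu:G\to[0,Q]$ be $2mB$-uncorrelated. With probability $1-o(1)$, the bound
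$$
\Lambda(f):=\frac1{M^2}\sum_{n,d\in G}\prod_{j=1}^kf(n+jd)\geq c(k,\delta)>0
$$
holds simultaneously for all functions $0\leq f\leq\nu$ whose average is at least $\delta$.
\end{theorem}

This takes the place of the deterministic relative theorem \cite[Theorem 1.2]{Shao26}, which we neither use nor reprove. The simplification comes from three changes.

\begin{enumerate}
\item \emph{A single scale.} Every progression inside the window is narrow, so we may count all progressions in $G$. The auxiliary scales, boundary errors and approximate algebra of test functions in \cite[Sections 5--6]{Shao26} and \cite[Section 8]{Shao17} do not arise.
\item \emph{A bounded majorant.} We cap the sieve weight at $\log X$, so a repeated point trivially costs a factor of at most $\log X$. We also choose the $W$-trick so that \eqref{eq:uncorr} holds for each individual set $S$. This removes the averaging of singular series over lattices in \cite[Sections 4--5]{Shao17} and its restricted version in \cite[Section 4.2]{Shao26}.
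\item \emph{No rank computations.} In \cite[Sections 3--4]{Shao26} the exponent is found by bounding the rank attached to each partition of two systems of linear forms, in one case away from a union of hyperplanes. We instead reveal the variables one at a time. Each brings at most $B$ new points and causes a repetition with probability $O(1/M)$. This deals with paths (Lemma \ref{lem:path}), and the pigeonhole principle reduces a cycle to a path (Lemma \ref{lem:cycle}).
\end{enumerate}

\subsection*{Related results}

The closest work is \cite{Shao26}, and we keep its central idea: stop applying Cauchy--Schwarz when two variables remain, and bound the resulting bilinear form by a high trace moment. Shao points to Pascadi \cite{Pas} for an earlier use of such moments in sparse regularity. The transference scheme is also borrowed. Densification is due to Conlon, Fox, and Zhao \cite{CFZ}. The dense model lemma is Zhao's cut norm version \cite{Zhao} of a theorem from \cite{GT08,TZ08}, and we prove it by the method of Gowers \cite{Gow} and Reingold, Trevisan, Tulsiani, and Vadhan \cite{RTTV}.

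Tao and Ziegler \cite[Proposition 2]{TZ15} passed to short intervals to treat the Cram\'er model, where full independence is available. Tao \cite[Section 3]{Tao} describes the heuristic that the sieve majorant resembles independent random variables of logarithmic height. Our sieve calculation is the standard smoothed Goldston--Y{\i}ld{\i}r{\i}m one; see \cite[Appendix D]{GT10} and \cite[Proposition 3.3]{Shao17}. The observation \eqref{eq:badprimes} is a variant of \cite[Lemma E.3]{TZ08}.

\subsection*{Organization of the paper}

Section \ref{sec:outline} states the four ingredients. Section \ref{sec:forms} contains the two lemmas on repeated points, and Section \ref{sec:majorant} constructs the majorant. The pseudorandom estimates are proved in Section \ref{sec:estimates} and the transference lemmas in Section \ref{sec:transference}. Section \ref{sec:final} assembles the two theorems.

\section{Proof outline of the relative Szemer\'edi theorem}\label{sec:outline}

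\subsection{Notation and conventions}

The prime $M$ is large, and in particular $M>k$. Random objects live on finite probability spaces, and the bold symbols $\EE,\PP$ refer to this randomness. The symbol $\E$ is the uniform average over a finite set, and inner products and $L^2$ norms are taken with respect to it. Outside Section \ref{sec:majorant}, implied constants depend only on $k$ and $m$.

For $x\in G^k$ and $j\in[k]$, put
$$
\psi_j(x)=\sum_{l=1}^k(j-l)x_l,\qquad \nu_j=\nu\circ\psi_j.
$$
Then $\psi_j(x)=n+jd$, where $(n,d)=(-\sum_l lx_l,\sum_l x_l)$ is uniformly distributed on $G^2$. A \emph{$j$-function} is a real function on $G^k$ which does not depend on $x_j$, such as $\nu_j$. If $f_j$ is a $j$-function for each $j$, we write
$$
\Lambda(f_1,\dots,f_k)=\E_{x\in G^k}\prod_{j=1}^kf_j(x),\qquad
\CD_i((f_j))=\E_{x_i\in G}\prod_{j\neq i}f_j.
$$
The dual function $\CD_i((f_j))$ is an $i$-function, and $\Lambda(f_1,\dots,f_k)=\langle f_i,\CD_i((f_j))\rangle$. For $f:G\to\R$ we have $\Lambda(f)=\Lambda(f\circ\psi_1,\dots,f\circ\psi_k)$.

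The cut norm of $g:G\to\R$ is
\begin{equation}\label{eq:cut}
\|g\|_\square=\sup_u\Big|\E_{y\in G^{k-1}}\,g(y_1+\dots+y_{k-1})\prod_{j=1}^{k-1}u_j(y)\Big|,
\end{equation}
where each $u_j:G^{k-1}\to[-1,1]$ is independent of $y_j$. Clearly $|\E g|\leq\|g\|_\square$. Fixing $x_i$ and rescaling the other variables shows that, for each $i\in[k]$,
\begin{equation}\label{eq:cut2}
\|g\|_\square=\sup\big\{|\langle g\circ\psi_i,\CD_i((u_j))\rangle| : \text{each $u_j$ is a $j$-function with $|u_j|\leq1$}\big\}.
\end{equation}

\subsection{The transference ingredients}

The first two ingredients involve no randomness.

\begin{lemma}[Dense model]\label{lem:model}
For every $\eps>0$ there is $\eta>0$ with the following property. If $0\leq f\leq\nu$ on $G$ and $\|\nu-1\|_\square\leq\eta$, then $\|f-\tilde f\|_\square\leq\eps$ for some $\tilde f:G\to[0,1]$.
\end{lemma}

\begin{lemma}[Counting lemma]\label{lem:counting}
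Let $0<\eps\leq1$, and let $\nu:G\to[1/2,\infty)$ have $\E\nu\leq2$. Suppose that for each $i\in[k]$ both quantities
\begin{equation}\label{eq:two}
\|\CD_i((\nu_j))-1\|_2\qquad\text{and}\qquad
\sup_{|f_j|\leq\nu_j}\big|\langle\nu_i-1,\CD_i((f_j))^2\rangle\big|
\end{equation}
are at most $\eps$, the supremum being over $j$-functions $f_j$. If $0\leq f\leq\nu$, $0\leq\tilde f\leq1$ and $\|f-\tilde f\|_\square\leq\eps$, then $|\Lambda(f)-\Lambda(\tilde f)|\ll_k\eps^{1/2^{k-1}}$.
\end{lemma}

\subsection{The pseudorandom estimates and the prime majorant}

The third ingredient shows that an uncorrelated weight almost always meets these hypotheses.

\begin{proposition}\label{prop:estimates}
Let $\nu$ be as in Theorem \ref{thm:relative}, and suppose also that $\nu\geq1/2$. Then $\|\nu-1\|_\square$ and the quantities \eqref{eq:two} all have expectation $o(1)$.
\end{proposition}

The fourth contains all the number theory. For $X\to\infty$ set
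\begin{equation}\label{eq:params}
L=\log X,\qquad w=\frac{\log L}{\sqrt{\log\log L}},\qquad W=\prod_{p\leq w}p,\qquad N=\lfloor X/W\rfloor.
\end{equation}
Note that $W\leq4^w=L^{o(1)}$.

\begin{proposition}\label{prop:majorant}
Fix an integer $r\geq1$ and a real $C>0$. For each $b\in[W]$ coprime to $W$ there is a function $\theta:\mathbb N\to[0,L]$ with the following properties.
\begin{enumerate}
\item If $Wn+b$ is a prime exceeding $\sqrt X$, then $\theta(n)\geq c_r\frac{\varphi(W)}WL$, where $c_r>0$ depends only on $r$.
\item We have $\E_{n\in[N]}\prod_{h\in S}\theta(n+h)=1+o(1)$, uniformly over $b$ and over sets $S\subset[L^C]$ with $|S|\leq r$.
\end{enumerate}
\end{proposition}

\section{Repeated values of linear forms}\label{sec:forms}

In this section $\nu$ is as in Proposition \ref{prop:estimates}, so that $|\nu-1|\leq\nu\leq Q$. Put $P=Q^{m/(m-1)}$. Then $Q\leq P$ and $P^B=o(M)$.

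For a list $Z=(z_1,\dots,z_q)$ of points of $G$, let $\rho(Z)=q-|\{z_1,\dots,z_q\}|$ be its number of repetitions. If $q\leq2mB$ and each $g_t$ is either $\nu$ or $\nu-1$, then
\begin{equation}\label{eq:moment}
\EE\prod_{t=1}^qg_t(z_t)=1_{\text{every $g_t$ is $\nu$}}+o(1)+O\big(Q^{\rho(Z)}-1\big).
\end{equation}
Indeed, if $\rho(Z)=0$ we expand the product and use \eqref{eq:uncorr}. Otherwise we bound one factor at each distinct point by $\nu$ and the other factors by $Q$. This bounds the left side in absolute value by $(1+o(1))Q^{\rho(Z)}$, and $Q^{\rho(Z)}\leq2(Q^{\rho(Z)}-1)$.

\begin{definition}
A list $\Psi$ of affine forms over $G$ in $n\leq2m$ variables is \emph{triangular} if the variables can be ordered as $y_1,\dots,y_n$, and $\Psi$ split into blocks $\Psi_1,\dots,\Psi_n$ of at most $B$ forms each, so that for each $t$:
\begin{enumerate}
\item every form in $\Psi_t$ involves $y_t$ and no later variable;
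\item any two forms in $\Psi_t$ with the same coefficient of $y_t$ differ by a non-zero constant.
\end{enumerate}
\end{definition}

We write $\Psi(y)$ for the list of values at $y$. The next two lemmas are uniform in $\Psi$.

\begin{lemma}[Paths]\label{lem:path}
If $\Psi$ is triangular, then $\E_yP^{\rho(\Psi(y))}=1+o(1)$. Consequently
$$
\EE\,\E_y\prod_{\psi\in\Psi}\nu(\psi(y))=1+o(1).
$$
\end{lemma}

\begin{proof}
Given $y_1,\dots,y_{t-1}$, a form in $\Psi_t$ agrees with any other given form in $\Psi_1,\dots,\Psi_t$ for at most one value of $y_t$. So appending $\Psi_t$ increases $\rho$ for only $O(1)$ values of $y_t$, and then by at most $B$. Hence $1\leq\E_yP^{\rho(\Psi(y))}\leq(1+O(P^B/M))^n=1+o(1)$. The second claim follows from \eqref{eq:moment}.
\end{proof}

\begin{lemma}[Cycles]\label{lem:cycle}
Suppose that a list $\Psi$ has disjoint sublists $E_1,\dots,E_{2m}$ such that each $\Psi\setminus E_t$ is triangular. Then $\E_yQ^{\rho(\Psi(y))}=1+o(1)$.
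\end{lemma}

\begin{proof}
Fix $y$, and let $\rho$ and $\rho_t$ count the repetitions in $\Psi(y)$ and $(\Psi\setminus E_t)(y)$. At most $2\rho$ entries of $\Psi(y)$ share their value with another entry, so some $E_t$ contains at most $\rho/m$ of them. Deleting such an entry lowers the number of repetitions by at most one, and deleting any other entry leaves it unchanged. For this $t$ we get $\rho_t\geq(1-1/m)\rho$, that is, $Q^\rho\leq P^{\rho_t}$. Therefore
$$
0\leq Q^\rho-1\leq\sum_{t=1}^{2m}(P^{\rho_t}-1).
$$
Now average over $y$ and apply Lemma \ref{lem:path}.
\end{proof}

\section{A bounded majorant for $W$-tricked primes}\label{sec:majorant}

Here we prove Proposition \ref{prop:majorant}, with implied constants depending on $r$ and $C$. Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)\neq0$ and $\int_0^\infty\chi'(x)^2\,dx=1$. Put $R=X^{1/(8r)}$ and $V=\frac{\varphi(W)}W\log R$. Since $w\to\infty$, we have $V=o(L)$. Define
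$$
\lambda(n)=\sum_{d\mid Wn+b}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big),\qquad
\theta_0=V\lambda^2,\qquad \theta=\min(\theta_0,L).
$$
If $Wn+b$ is a prime exceeding $\sqrt X$, then $\theta(n)=V\chi(0)^2$ for large $X$. This gives property (1).

\subsection{Correlations before truncation}

The following calculation is standard. We include it because we need uniformity in the shifts.

\begin{lemma}\label{lem:sieve}
Let $q\leq r+1$, and let $h_1,\dots,h_q\in[L^C]$ take exactly $s$ distinct values. Uniformly in $b$ and the $h_j$, the average $\E_{n\in[N]}\prod_{j=1}^q\theta_0(n+h_j)$ is $O(V^{q-s})$, and it is $1+o(1)$ if $s=q$.
\end{lemma}

\begin{proof}
Put $h_{q+j}=h_j$ for $j\in[q]$. Let $\CI$ be the family of non-empty sets $I\subset[2q]$ on which $h_j$ is constant, and $\CI_p$ the family of those on which $h_j$ is constant modulo $p$. Then $\CI_p=\CI$ unless $p$ divides the product $\Delta$ of the non-zero numbers $|h_j-h_{j'}|$. As $\Delta\leq L^{O(1)}$, it has $O(\log L/\log w)$ prime factors above $w$. Our choice of $w$ therefore gives
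\begin{equation}\label{eq:badprimes}
\sum_{p>w,\ p\mid\Delta}\frac1p\ll\frac{\log L}{w\log w}=o(1).
\end{equation}

Expand $\E_{n\in[N]}\prod_{j\leq2q}\lambda(n+h_j)$ as a sum over squarefree $d_1,\dots,d_{2q}\leq R$. The conditions $d_j\mid W(n+h_j)+b$ are jointly soluble exactly when each prime $p\mid d_1\cdots d_{2q}$ satisfies $p>w$ and $\{j:p\mid d_j\}\in\CI_p$. They then define one residue class modulo the product of these primes. Replacing its proportion in $[N]$ by its density causes a total error $O(R^{2q}/N)=O(X^{-1/3})$.

By Fourier inversion, $\chi(x)=\int_\R\gamma(t)e^{-(1+\ii t)x}\,dt$ with $\gamma$ a Schwartz function. Write $\tau_I=\sum_{j\in I}(1+\ii t_j)$, $z_I=\tau_I/\log R$ and $e_I=(-1)^{|I|-1}$. The main term becomes
\begin{equation}\label{eq:euler}
\int_{\R^{2q}}\prod_{p>w}\Big(1-\sum_{I\in\CI_p}e_Ip^{-1-z_I}\Big)\prod_{j=1}^{2q}\gamma(t_j)\,dt_j.
\end{equation}
The expansion of the Euler product converges absolutely, with the bound $\zeta(1+1/\log R)^{4^q}=L^{O(1)}$. So we may restrict to $|t_j|\leq L^{1/2}$, with an error smaller than any fixed power of $1/L$. The factor at $p$ equals
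$$
\big(1+O(p^{-2}+p^{-1}1_{p\mid\Delta})\big)\prod_{I\in\CI}(1-p^{-1-z_I})^{e_I},
$$
and by \eqref{eq:badprimes} the first brackets multiply to $1+o(1)$. In our range $|z_I|\ll L^{-1/2}$, so the simple pole of $\zeta$ gives
$$
\prod_{p>w}(1-p^{-1-z_I})=\frac1{\zeta(1+z_I)}\prod_{p\leq w}(1-p^{-1-z_I})^{-1}
=(1+o(1))\frac{z_IW}{\varphi(W)}=(1+o(1))\frac{\tau_I}V.
$$
Now $\sum_{I\in\CI}e_I=s$, and $\prod_{I\in\CI}\tau_I^{e_I}$ grows at most polynomially in the $t_j$ because $|\tau_I|\geq1$. Thus \eqref{eq:euler} equals $(\kappa+o(1))V^{-s}$, where
$$
\kappa=\int_{\R^{2q}}\prod_{I\in\CI}\tau_I^{e_I}\prod_{j=1}^{2q}\gamma(t_j)\,dt_j=O(1).
$$
If $s=q$, then $\kappa$ is the $q$th power of
$$
\iint\frac{(1+\ii t)(1+\ii t')}{2+\ii t+\ii t'}\gamma(t)\gamma(t')\,dt\,dt'=\int_0^\infty\chi'(x)^2\,dx=1.
$$
Multiplying by $V^q$ finishes the proof.
\end{proof}

\subsection{The effect of truncation}

We have $0\leq\theta_0-\theta\leq\theta_0^2/L$. Hence, for $S$ as in property (2),
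$$
0\leq\prod_{h\in S}\theta_0(n+h)-\prod_{h\in S}\theta(n+h)\leq\frac1L\sum_{h'\in S}\theta_0(n+h')\prod_{h\in S}\theta_0(n+h).
$$
By Lemma \ref{lem:sieve}, the right side has average $O(V/L)=o(1)$ and the first product has average $1+o(1)$. This proves property (2). \qed

\section{Proof of Proposition \ref{prop:estimates}}\label{sec:estimates}

\subsection{A model case}

To see where $B$ comes from, take $k=3$ and $i=1$. Expand the square in \eqref{eq:two} and fix two distinct values $x_1,x_1'$ of the doubled variable. What remains is a bilinear average $\E_{u,v}F(u)(\nu(-u-2v)-1)F'(v)$, with
$$
|F(u)|\leq\nu(2x_1+u)\nu(2x_1'+u),\qquad |F'(v)|\leq\nu(x_1-v)\nu(x_1'-v).
$$
The trace bound replaces this by an average over $2m$-cycles that carry two points on each vertex and one on each edge. Once an edge is removed, each step along the remaining path brings $2+1=B$ new points, so Lemma \ref{lem:cycle} applies. We now give the full argument for all $k$.

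\subsection{The general case: patterns}

Fix $i\in[k]$. For $J\subset[k]$ with $|J|\geq2$, a \emph{$J$-pattern} is a tuple $(S_1,\dots,S_k)$ of non-random subsets of $G$ with
$$
|S_j|=2^{k-|J|}\quad(j\in J),\qquad |S_j|=2^{k-|J|-1}\quad(j\notin J).
$$
It determines the $j$-functions
$$
\alpha_j=\prod_{s\in S_j}\nu(\psi_j+s),\qquad
\sigma_i=\prod_{s\in S_i}\big(\nu(\psi_i+s)-1\big),\qquad \sigma_j=\alpha_j\quad(j\neq i).
$$
Note that $|\sigma_j|\leq\alpha_j$ for all $j$. A tuple $(f_1,\dots,f_k)$ is \emph{admissible} for the pattern if each $f_j$ is a $j$-function with $|f_j|\leq\alpha_j$, and $f_j=\sigma_j$ for $j\notin J$. Thus $J$ records which functions are still arbitrary. Put
$$
Y(J)=\max_{J\text{-patterns}}\ \EE\sup_{\text{admissible }(f_j)}|\Lambda(f_1,\dots,f_k)|.
$$
We shall prove by induction on $|J|$ that
\begin{equation}\label{eq:claim}
Y(J)=o(1)\qquad\text{whenever $i\notin J$.}
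\end{equation}
All estimates below are uniform over patterns.

\subsection{The general case: the bilinear average}

Let $J=\{a,b\}$ with $i\notin J$, and take a $J$-pattern. Fix the variables $x_l$ with $l\notin J$; our bounds will be uniform in them. Write $u=x_a$ and $v=x_b$. Then $f_b,\alpha_b$ depend only on $u$, and $f_a,\alpha_a$ only on $v$. Put $K(u,v)=\prod_{j\notin J}\sigma_j$. Following \cite{Shao26}, consider the $M\times M$ matrix
$$
T(u,v)=M^{-1}\sqrt{\alpha_b(u)\alpha_a(v)}\,K(u,v).
$$
Testing $T$ against $f_b/\sqrt{\alpha_b}$ and $f_a/\sqrt{\alpha_a}$ gives, for every admissible tuple,
$$
|\E_{u,v}f_b(u)K(u,v)f_a(v)|\leq\|T\|_{\op}\big(\E_{u,v}\alpha_b(u)\alpha_a(v)\big)^{1/2}.
$$
By Lemma \ref{lem:path}, $\EE\,\E_{u,v}\alpha_b(u)\alpha_a(v)=1+o(1)$. So by the inequalities of Cauchy--Schwarz and H\"older it is enough to show that $\EE\|T\|_{\op}^{2m}=o(1)$. With $u_{m+1}=u_1$, we have
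\begin{equation}\label{eq:trace}
\|T\|_{\op}^{2m}\leq\operatorname{tr}\big((TT^*)^m\big)
=\E_{u_1,v_1,\dots,u_m,v_m}\prod_{t=1}^m\alpha_b(u_t)K(u_t,v_t)\alpha_a(v_t)K(u_{t+1},v_t).
\end{equation}

The product consists of factors $\nu$ and $\nu-1$ evaluated at a list $\Psi$ of affine forms. Each vertex of the cycle $u_1,v_1,\dots,u_m,v_m$ carries $2^{k-2}$ forms, and each edge carries $(k-2)2^{k-3}$. Since
$$
2^{k-2}+(k-2)2^{k-3}=B,
$$
there are $2mB$ forms in all.

Delete the forms on any one edge, and order the variables along the remaining path. Let the block of a vertex consist of its own forms and those on the edge from its predecessor, if there is one. At a $u$-vertex these are forms $\psi_j+s$ with $j\neq a$ and $s\in S_j$, and the new variable has coefficient $j-a\neq0$. Two of them with the same coefficient have the same $j$, so they differ by a non-zero constant. The same holds at a $v$-vertex with $b$ in place of $a$. The shortened list is therefore triangular.

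Lemma \ref{lem:cycle} now gives $\E_y(Q^{\rho(\Psi(y))}-1)=o(1)$. Since $i\notin J$, at least one factor in \eqref{eq:trace} is $\nu-1$. By \eqref{eq:moment} the expected trace is $o(1)$, which proves \eqref{eq:claim} for $|J|=2$.

\subsection{The general case: doubling a variable}

\begin{lemma}\label{lem:double}
Let $J\subset[k]$ with $|J|\geq3$, and let $\ell\in J$. For every $J$-pattern,
$$
\EE\sup_{\text{admissible }(f_j)}\big|\langle\sigma_\ell,\CD_\ell((f_j))^2\rangle\big|\leq Y(J\setminus\{\ell\})+o(1).
$$
\end{lemma}

\begin{proof}
Let $e_\ell$ be the $\ell$th basis vector of $G^k$. For $h\in G$ put $f_\ell^h=\sigma_\ell$, and $f_j^h(x)=f_j(x)f_j(x+he_\ell)$ for $j\neq\ell$. Then
$$
\langle\sigma_\ell,\CD_\ell((f_j))^2\rangle=\E_{h\in G}\Lambda(f_1^h,\dots,f_k^h).
$$
Call $h$ exceptional if $S_j$ meets $S_j+(j-\ell)h$ for some $j\neq\ell$. For any other $h$, the sets $S_j\cup(S_j+(j-\ell)h)$, $j\in[k]$, form a $(J\setminus\{\ell\})$-pattern for which $(f_j^h)$ is admissible. These $h$ contribute at most $Y(J\setminus\{\ell\})$.

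There are $O(1)$ exceptional $h$. Since $|J|\geq3$,
$$
\sum_{j=1}^k|S_j|=(k+|J|)2^{k-|J|-1}\leq2k\cdot2^{k-4}=B.
$$
As $|f_j^h|\leq Q^{|S_j|}\alpha_j$, the exceptional $h$ contribute $O(Q^B/M)\cdot\EE\Lambda(\alpha_1,\dots,\alpha_k)$. The points $n+jd+s$ with $j\in[k]$ and $s\in S_j$ number at most $B$, and they are distinct for all but $O(1)$ values of $d$. Hence $\EE\Lambda(\alpha_1,\dots,\alpha_k)\leq1+o(1)+O(Q^B/M)$. Since $Q^B=o(M)$, the exceptional contribution is $o(1)$.
\end{proof}

Now let $|J|\geq3$ with $i\notin J$, and pick $\ell\in J$. Then $\sigma_\ell=\alpha_\ell$, so Cauchy--Schwarz gives
$$
|\Lambda(f_1,\dots,f_k)|\leq(\E\alpha_\ell)^{1/2}\langle\sigma_\ell,\CD_\ell((f_j))^2\rangle^{1/2}
$$
for every admissible tuple. By \eqref{eq:uncorr}, $\EE\,\E\alpha_\ell=1+o(1)$. Take suprema and then expectations, and use Cauchy--Schwarz and Lemma \ref{lem:double}. We obtain $Y(J)^2\ll Y(J\setminus\{\ell\})+o(1)$, which completes the proof of \eqref{eq:claim}.

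\subsection{The three estimates}

Apply Lemma \ref{lem:double} with $J=[k]$, $\ell=i$ and every $S_j=\{0\}$. Together with \eqref{eq:claim}, it shows that the second quantity in \eqref{eq:two} has expectation $o(1)$.

Next take $J=[k]\setminus\{i\}$, with $S_i=\{0\}$ and $S_j=\{0,1\}$ for $j\neq i$. Then $\alpha_j\geq1/4$, so \eqref{eq:cut2} gives $\EE\|\nu-1\|_\square\leq4^{k-1}Y(J)=o(1)$.

Finally, fix all variables except $x_i$, and let $\Gamma=\CD_i((\nu_j))$. For $p\in\{1,2\}$, the power $\Gamma^p$ is an average over $p$ copies of $x_i$. Each copy occurs in $k-1\leq B$ forms, with the distinct non-zero coefficients $j-i$. Lemma \ref{lem:path} gives $\EE\Gamma^p=1+o(1)$, and so $\EE(\Gamma-1)^2=o(1)$. Averaging over the fixed variables yields $\EE\|\Gamma-1\|_2^2=o(1)$, which deals with the first quantity in \eqref{eq:two}. \qed

\section{The transference argument}\label{sec:transference}

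Both proofs in this section are versions of known arguments \cite{CFZ,Gow,RTTV,Zhao}. On a cyclic group they are short enough to give in full.

\subsection{The dense model argument: Proof of Lemma \ref{lem:model}}

For $u=(u_j)$ as in \eqref{eq:cut}, let $\phi_u(n)$ be the average of $\prod_ju_j(y)$ over all $y\in G^{k-1}$ with coordinate sum $n$. Let $\Phi$ be the convex hull of the functions $\phi_u$. It is compact and symmetric, it contains $1$, its members take values in $[-1,1]$, and $\|g\|_\square=\max_{\phi\in\Phi}\langle g,\phi\rangle$. It is also closed under multiplication. Indeed, $\phi_u\phi_{u'}$ is the average of $\phi_{u^t}$ over all $t\in G^{k-1}$ with coordinate sum $0$, where $u_j^t(y)=u_j(y)u_j'(y+t)$.

Write $\phi_+=\max(\phi,0)$. By the minimax theorem,
$$
\min_{0\leq\tilde f\leq1}\|f-\tilde f\|_\square
=\max_{\phi\in\Phi}\big(\langle f,\phi\rangle-\E\phi_+\big)
\leq\max_{\phi\in\Phi}\langle\nu-1,\phi_+\rangle.
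$$
Choose a polynomial within $\eps/4$ of $\max(t,0)$ on $[-1,1]$, and let $C_\eps$ be the sum of the absolute values of its coefficients. Every power of $\phi$ lies in $\Phi$, and $\E|\nu-1|\leq2+\eta$. So the right side is at most $C_\eps\eta+(2+\eta)\eps/4$, which is below $\eps$ for small $\eta$. \qed

\subsection{The counting argument: Proof of Lemma \ref{lem:counting}}

Implied constants here depend only on $k$. Let $f_j$ be $j$-functions with $|f_j|\leq2\nu_j$. Fix $i$, and put $F=\CD_i((f_j))$ and $\Gamma=\CD_i((\nu_j))$. Since $|F|\ll\Gamma$, we have $F^2\ll|F|+\Gamma|\Gamma-1|$. Cauchy--Schwarz and the bounds on the two quantities \eqref{eq:two} give
$$
\Lambda(f_1,\dots,f_k)^2\ll\E\,\nu_iF^2\ll\E F^2+\eps\ll\E|F|+\eps
=\Lambda(f_1,\dots,\operatorname{sgn}F,\dots,f_k)+\eps,
$$
with $\operatorname{sgn}F$ in position $i$. This is an $i$-function bounded by $1\leq2\nu_i$, so the step can be repeated at another position.

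By telescoping, $\Lambda(f)-\Lambda(\tilde f)$ is a sum of $k$ terms $\Lambda(f_1,\dots,f_k)$. In each of them $|f_j|\leq2\nu_j$ for all $j$, and $f_\ell=(f-\tilde f)\circ\psi_\ell$ for one index $\ell$. Apply the step above at the other $k-1$ positions in turn, and then use \eqref{eq:cut2}. This gives
$$
|\Lambda(f_1,\dots,f_k)|^{2^{k-1}}\ll\|f-\tilde f\|_\square+\eps\leq2\eps,
$$
and the lemma follows. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:relative}}\label{sec:final}

We use Szemer\'edi's theorem in its weighted counting form \cite[Proposition 2.3]{GT08}: for $k\geq3$ and $\delta>0$ there is $c_0(k,\delta)>0$ such that, for all sufficiently large primes $M$, every $g:G\to[0,1]$ with $\E g\geq\delta$ has $\Lambda(g)\geq c_0(k,\delta)$.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
The function $(\nu+1)/2$ takes values in $[1/2,Q]$, and expanding the product in \eqref{eq:uncorr} shows that it is $2mB$-uncorrelated. After halving $f$ and $\delta$, we may thus assume that $\nu\geq1/2$.

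Fix $0<\eps\leq\min(1,\delta/2)$, and let $\eta\leq1$ be given by Lemma \ref{lem:model}. By Proposition \ref{prop:estimates} and Markov's inequality, with probability $1-o(1)$ we have $\|\nu-1\|_\square\leq\eta$ and all the quantities \eqref{eq:two} are at most $\eps$. On this event $\E\nu\leq2$. Given $0\leq f\leq\nu$ with $\E f\geq\delta$, take $\tilde f$ from Lemma \ref{lem:model}. Then $\E\tilde f\geq\delta/2$, and Lemma \ref{lem:counting} gives
$$
\Lambda(f)\geq c_0(k,\delta/2)-O_k(\eps^{1/2^{k-1}}).
$$
It remains to choose $\eps$ small in terms of $k$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\to\infty$, with the notation \eqref{eq:params}. Fix $m\geq2$ with $B/(m-1)<\eps/2$, and choose a prime $M$ between $L^{B+\eps/2}$ and $2L^{B+\eps/2}$. Then $Q=L$ satisfies $Q^{Bm/(m-1)}=o(M)$. By the pigeonhole principle there is $b\in[W]$ coprime to $W$ for which
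$$
A'=\{a\in\Z:Wa+b\in A,\ Wa+b>\sqrt X\}\quad\text{has}\quad|A'|\geq\frac{\delta X}{2\varphi(W)L}.
$$
Note that $A'\subset(M,N]$. Take $\theta$ from Proposition \ref{prop:majorant}, with $r=2mB$ and $C=B+\eps$.

Identify $G$ with $[M]$, choose $n\in[N]$ uniformly at random, and define
$$
\nu(z)=\theta(n+z),\qquad f(z)=\nu(z)\,1_{A'}(n+z)\,1_{z<M/2}\qquad(z\in[M]).
$$
By Proposition \ref{prop:majorant}, $\nu$ takes values in $[0,Q]$ and is $2mB$-uncorrelated. For each $z<M/2$ the range of $n+z$ contains $A'$, so
$$
\EE f(z)\geq\frac{|A'|}N\cdot c_r\frac{\varphi(W)}WL\geq\frac{c_r\delta}2.
$$
Hence $\EE\,\E f\geq2\delta'$, where $\delta'=c_r\delta/10$. Moreover $\EE(\E f)^2\leq\EE(\E\nu)^2\leq1+o(1)+O(Q/M)\leq2$. By Cauchy--Schwarz,
$$
2\delta'\leq\delta'+\big(2\,\PP(\E f\geq\delta')\big)^{1/2},
$$
so $\E f\geq\delta'$ with probability at least $(\delta')^2/2$. Theorem \ref{thm:relative} therefore provides a value of $n$ for which $\Lambda(f)\geq c(k,\delta')$.

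The terms with $d=0$ contribute at most $Q^k/M=o(1)$ to $\Lambda(f)$, because $k\leq B$. So the support of $f$ contains integers $z_1,\dots,z_k\in[1,M/2)$ which form a non-constant progression modulo $M$. Each $z_{j-1}-2z_j+z_{j+1}$ is a multiple of $M$ of absolute value less than $M$, and hence is zero. The primes $W(n+z_j)+b$ thus form a non-constant $k$-AP in $A$. After reversing it if necessary, its common difference lies between $1$ and $WM\leq L^{B+\eps}$.
\end{proof}

\end{document}
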